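\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Bi-Lipschitz invariance of multiplicity via winding numbers]
{Bi-Lipschitz invariance of hypersurface multiplicity via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernandes and Sampaio reduced the metric version of Zariski's multiplicity question to irreducible homogeneous polynomials, and answered it for all surfaces in $\C^3$. We give a short proof of these theorems. Their geometric study of Lelong numbers is replaced by the argument principle on a single disc.
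\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Let $f\colon(\C^n,0)\to(\C,0)$, $n\geq 2$, be a reduced holomorphic germ with zero set $V(f)$. The nonzero homogeneous term $F$ of least degree in its Taylor series is the \emph{initial form} of $f$, and $m(V(f)):=\deg F$ is the \emph{multiplicity} of $V(f)$ at the origin.

Zariski \cite{Zariski} asked whether this number is preserved by homeomorphisms of the ambient space. A counterexample in $\C^4$ has recently been announced \cite{OpenAI}. Our subject is the metric form of the problem, which we label as in \cite{FS}.

\begin{enumerate}[leftmargin=0pt]
\item[]{\bf Question \~A1} Must two reduced germs $f,g$ satisfy $m(V(f))=m(V(g))$ whenever some bi-Lipschitz homeomorphism of $(\C^n,0)$ carries $V(f)$ onto $V(g)$?
\item[]{\bf Question \~A2} Is this so at least when $f$ and $g$ are irreducible homogeneous polynomials?
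\end{enumerate}

Fernandes and Sampaio \cite{FS} proved that the two questions are equivalent. They deduced a positive answer when the components of the tangent cone have isolated singularities, and for all surfaces in $\C^3$. Together with Fern\'andez de Bobadilla \cite{BFS}, they later found a much shorter treatment of homogeneous surfaces, through the torsion of a cohomology group. Sampaio \cite{Sampaio4} has recently settled the case $n=4$. As far as we know, Question \~A1 is open for $n\geq5$.

These results rest on the invariance of the Lelong numbers, or relative multiplicities, of the components of the tangent cone \cite[Proposition 1.6]{FS} (see also \cite[Section 5]{Survey}). In \cite{FS} these numbers are defined on a spherical blow-up, and they are related to the multiplicity by theorems of Kurdyka--Raby \cite{KR} and Draper \cite{Draper}. To prove their invariance, one splits both germs into sheets over sectors that avoid the discriminants of a projection, shows that the sheets are Lipschitz graphs, and estimates the inner distance between different sheets.

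The purpose of this note is to prove the three theorems of \cite{FS} without any of those tools. We work with the exponents of the irreducible factors of $F$, whose relation to the multiplicity is obvious. If a factor has exponent $k$, then a generic small disc transverse to its zero set meets a strongly magnified copy of $V(f)$ in $k$ points. Each point contributes $\pm1$ to the winding number of the magnified $g$ along the image of the boundary circle. That winding number is a nonzero multiple of the corresponding exponent $l$ for $g$. Hence $l\leq k$, and equality follows by symmetry.

Section \ref{section:cones} carries out this argument in Proposition \ref{exponents}, which is our contribution. The same winding numbers also match the components of the two cones, so no regularity theorem is needed for that step. Section \ref{section:main} derives the equivalence of the two questions (Theorem \ref{main}) and its two applications (Theorems \ref{isolated} and \ref{surfaces}). The theorem on surfaces needs only Section \ref{section:cones} and one Gysin sequence.

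Several ingredients are borrowed. The limit map of Lemma \ref{limit} is due to Sampaio \cite{SampaioCones}, who also rescaled the equations in \cite{SampaioInitial}, under the stronger hypothesis that the functions themselves are equivalent. Winding numbers were applied to Zariski's question by Ephraim \cite{Ephraim} and by Eyral and Gasparim \cite{EG}. Lemma \ref{meridian} is a form of the familiar fact that homeomorphisms preserve meridians up to sign (compare \cite[\S2.2]{Sampaio4}). The torsion computation in Theorem \ref{surfaces} is that of \cite{BFS}. We include proofs of the two lemmas and of this computation. Our method uses hypersurfaces and ambient maps, which is exactly the setting of the three theorems; it does not reprove \cite[Proposition 1.6]{FS} in higher codimension.

\section{Tangent cones and winding numbers}\label{section:cones}

Throughout this section, $f$ and $g$ are reduced germs and
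$$\varphi\colon(\C^n,V(f),0)\to(\C^n,V(g),0)$$
is a bi-Lipschitz homeomorphism. We choose representatives on which $f$ and $g$ are reduced at every point. Their initial forms factor as
$$F=F_1^{k_1}\cdots F_r^{k_r}\qquad\text{and}\qquad G=G_1^{l_1}\cdots G_s^{l_s},$$
where the exponents are positive and, in each product, the factors are pairwise non-proportional irreducible homogeneous polynomials. Thus
\begin{equation}\label{degree}
m(V(f))=\sum_i k_i\deg F_i\qquad\text{and}\qquad m(V(g))=\sum_j l_j\deg G_j.
\end{equation}

\subsection{Tangent cones}
The tangent cones of $V(f)$ and $V(g)$ are $V(F)$ and $V(G)$. Their irreducible components are $X_i=V(F_i)$ and $Y_j=V(G_j)$. For $t>0$, put
$$f_t(z)=\frac{f(tz)}{t^{\deg F}},\qquad g_t(z)=\frac{g(tz)}{t^{\deg G}},\qquad \varphi_t(z)=\frac{\varphi(tz)}{t}.$$
Then $\varphi_t$ maps $V(f_t)$ onto $V(g_t)$. As $t\to0$, the domains exhaust $\C^n$, and $f_t\to F$, $g_t\to G$. All limits of maps are uniform on compact sets.

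\begin{lemma}[Sampaio \cite{SampaioCones}]\label{limit}
There is a bi-Lipschitz homeomorphism $\psi\colon\C^n\to\C^n$ such that $\varphi_t\to\psi$ and $\varphi_t^{-1}\to\psi^{-1}$ along some sequence $t\to0$. It satisfies $\psi(0)=0$ and $\psi(V(F))=V(G)$.
\end{lemma}

\begin{proof}
The maps $\varphi_t$ and $\varphi_t^{-1}$ fix $0$ and have a common Lipschitz constant. By the Arzel\`a--Ascoli theorem, they converge along a sequence to Lipschitz maps, which are inverse to each other.

Let $F(a)=0$. Hurwitz's theorem, on a complex line through $a$ not contained in $V(F)$, gives points $a_t\to a$ with $f_t(a_t)=0$. Hence $G(\psi(a))=\lim g_t(\varphi_t(a_t))=0$. In the same way, $\psi^{-1}(V(G))\subset V(F)$.
\end{proof}

From now on we fix $\psi$, and $t$ ranges over this sequence.

\subsection{Winding numbers}
If a continuous complex function $q$ has no zero on a loop $\gamma$, we write $w(q,\gamma)$ for the winding number of $q\circ\gamma$ about $0$. This integer is unchanged by small uniform perturbations of $q\circ\gamma$.

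Let $Z$ be a complex hypersurface in an open set $\Omega\subset\C^n$, and let $q\colon\Omega\to\C$ be continuous, with no zeros outside $Z$. A smooth point $a$ of $Z$ has a coordinate polydisc $U$ around it in which $Z=\{z_1=0\}$. The map $z_1\colon U\setminus Z\to\C\setminus\{0\}$ is a homotopy equivalence. So there is an integer $\ind_a q$ such that
\begin{equation}\label{index}
w(q,\gamma)=(\ind_a q)\, w(z_1,\gamma)\qquad\text{for every loop $\gamma$ in $U\setminus Z$.}
\end{equation}
In particular, $\ind_aq$ is the winding number of $q$ along any {\bf meridian} at $a$, that is, a small positively oriented circle about $a$ in a complex line transverse to $Z$. It follows that the index does not depend on $U$, and that it is locally constant on the smooth part of $Z$. It is additive under products of functions, and it vanishes if $q(a)\neq0$.

\begin{lemma}\label{meridian}
Let $h\colon\Omega\to\Omega'$ be a homeomorphism between open subsets of $\C^n$ such that $h(Z)=V(v)$, with $v$ holomorphic on $\Omega'$. At every smooth point $a$ of $Z$, the index $\ind_a(v\circ h)$ is nonzero. If $v$ is reduced, it equals $\pm1$.
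\end{lemma}

\begin{proof}
Take $U$ as above and any $b\in h(U)\cap V(v)$. A small circle $\gamma$ about $b$ in a generic complex line lies in $h(U)\setminus V(v)$ and has $w(v,\gamma)=\ord_b v\geq1$. By Eq.~\eqref{index} for the loop $h^{-1}\circ\gamma$, the integer $\ind_a(v\circ h)$ divides $\ord_bv$. If $v$ is reduced, the points of order $1$ are dense in $V(v)$, and we may take $b$ among them.
\end{proof}

We can now compare the two factorizations.

\begin{proposition}\label{exponents}
We have $r=s$, and the factors can be numbered so that $\psi(X_i)=Y_i$ and $k_i=l_i$ for every $i$.
\end{proposition}

\begin{proof}
\emph{The components.} Let $X_i^\circ$ be the set of smooth points of the set $V(F)$ that lie on $X_i$. It is a nonempty Zariski open subset of the irreducible variety $X_i$, so it is connected and dense in $X_i$. Therefore the integer
$$c_{ij}=\ind_a(G_j\circ\psi),\qquad a\in X_i^\circ,$$
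taken with respect to $Z=V(F)$, does not depend on $a$. By Lemma \ref{meridian},
$$\sum_j l_jc_{ij}=\ind_a(G\circ\psi)\neq0,$$
so $c_{ij}\neq 0$ for some $j$. Then $G_j\circ\psi$ vanishes on all of $X_i^\circ$, and $\psi(X_i)\subset Y_j$.

Likewise, $\psi^{-1}$ maps each $Y_j$ into a component of $V(F)$. Since no component of a cone contains another, the two assignments are inverse to each other and the inclusions are equalities. Thus $r=s$, and we may assume that $\psi(X_i)=Y_i$ for all $i$. As $c_{ij}\neq0$ now forces $j=i$, we obtain
\begin{equation}\label{lower}
|\ind_a(G\circ\psi)|=l_i\,|c_{ii}|\geq l_i\qquad\text{for } a\in X_i^\circ.
\end{equation}

\emph{The exponents.} Fix $a\in X_i^\circ$, and let $\Delta$ be the closed disc bounded by a meridian at $a$. On $\partial\Delta$, the functions $f_t$ and $g_t\circ\varphi_t$ converge uniformly to $F$ and $G\circ\psi$, which have no zeros there. So we can fix $t$ small enough that
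\begin{equation}\label{stable}
w(f_t,\partial\Delta)=w(F,\partial\Delta)=k_i,\qquad w(g_t\circ\varphi_t,\partial\Delta)=\ind_a(G\circ\psi).
\end{equation}

Almost every complex line parallel to $\Delta$ misses the singular set of $V(f_t)$, which has dimension at most $n-2$. By Sard's theorem, almost every such line is also transverse to the smooth part. We translate $\Delta$ into one of these lines, by an amount so small that Eq.~\eqref{stable} still holds.

Since $f_t$ is reduced, the zeros of $f_t|_\Delta$ are now simple. By the argument principle there are exactly $k_i$ of them, say $p_1,\dots,p_{k_i}$. They are also the zeros of $g_t\circ\varphi_t$ on $\Delta$. In the disc punctured at these points, $\partial\Delta$ is homologous to the sum of small circles about them, and these circles are meridians of $V(f_t)$. Hence
$$w(g_t\circ\varphi_t,\partial\Delta)=\sum_{\nu=1}^{k_i}\ind_{p_\nu}(g_t\circ\varphi_t).$$
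Since $g_t$ is reduced, each summand is $\pm1$ by Lemma \ref{meridian}. With Eqs.~\eqref{lower} and \eqref{stable}, this gives $l_i\leq k_i$. The same argument for $\varphi^{-1}$ and $\psi^{-1}$ gives $k_i\leq l_i$.
\end{proof}

\section{Invariance of the multiplicity}\label{section:main}

We keep the notation of Section \ref{section:cones}. The three statements below are Theorems 2.1, 2.2 and 2.3 of \cite{FS}.

\begin{theorem}\label{main}
For each $n$, Questions \~A1 and \~A2 have the same answer.
\end{theorem}

\begin{proof}
Question \~A2 is a special case of Question \~A1. Suppose that its answer is positive, and let $f,g,\varphi$ be as in Section \ref{section:cones}. By Proposition \ref{exponents}, the bi-Lipschitz map $\psi$ carries $V(F_i)$ onto $V(G_i)$, so $\deg F_i=\deg G_i$. Since also $k_i=l_i$, Eq.~\eqref{degree} gives $m(V(f))=m(V(g))$.
\end{proof}

\subsection{Applications}
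In both applications, Proposition \ref{exponents} and Eq.~\eqref{degree} reduce the equality of the multiplicities to the equalities $\deg F_i=\deg G_i$. The two proofs are independent of each other.

The first uses two classical facts about an irreducible homogeneous polynomial $P$ of degree $d$ on $\C^n$.
\begin{enumerate}[label=(\alph*)]
\item The group $H_1(\C^n\setminus V(P);\Z)$ is infinite cyclic, generated by a meridian \cite[Chapter 4, \S1]{Dimca}.
\item If $V(P)\setminus\{0\}$ is smooth, then $\chi(P^{-1}(1))=1+(-1)^{n-1}(d-1)^n$ (see \cite[\S9]{Milnor} and \cite{MO}).
\end{enumerate}
By (a), the space $\{(z,u)\in\C^n\times\C:P(z)=e^u\}$ is the universal abelian covering of $\C^n\setminus V(P)$. The map $(z,u)\mapsto(e^{-u/d}z,u)$ identifies it with $P^{-1}(1)\times\C$. This standard argument (compare \cite{LeTop}) yields a third fact.
\begin{enumerate}[label=(\alph*),start=3]
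\item The number $\chi(P^{-1}(1))$ depends only on the homeomorphism type of $\C^n\setminus V(P)$.
\end{enumerate}

\begin{theorem}\label{isolated}
Let $f,g$ be reduced germs on $(\C^n,0)$ whose zero sets correspond under a bi-Lipschitz homeomorphism of $(\C^n,0)$. Suppose that each irreducible component of the tangent cone of $V(f)$ is smooth away from $0$. Then the same is true for $V(g)$, and $m(V(f))=m(V(g))$.
\end{theorem}

\begin{proof}
We first show that $Y_i\setminus\{0\}$ is smooth. This is a case of a theorem of A'Campo and L\^e \cite{ACampo,LeCycles}, but here it follows directly. Let $b=\psi(a)\in Y_i\setminus\{0\}$, and apply Proposition \ref{exponents} to the germs of $F_i$ at $a$ and of $G_i$ at $b$, with $\psi$ in the role of $\varphi$. The initial form of $F_i$ at $a$ is linear. So the initial form $R$ of $G_i$ at $b$ is irreducible, and $\C^n\setminus V(R)$ is homeomorphic to the complement of a hyperplane. By (c), $\chi(R^{-1}(1))=1$. But $R^{-1}(1)$ covers the affine variety $\PP^{n-1}\setminus\{R=0\}$ with $\deg R$ sheets, so $\deg R$ divides this Euler characteristic. Thus $\deg R=1$, and $Y_i$ is smooth at $b$.

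Now (b) and (c) give $(\deg F_i-1)^n=(\deg G_i-1)^n$, so $\deg F_i=\deg G_i$.
\end{proof}

For $n=3$, no hypothesis on the singularities is required.

\begin{theorem}\label{surfaces}
Let $f,g$ be reduced germs on $(\C^3,0)$ whose zero sets correspond under a bi-Lipschitz homeomorphism of $(\C^3,0)$. Then $m(V(f))=m(V(g))$.
\end{theorem}

\begin{proof}
The map $\psi$ restricts to a homeomorphism $X_i\setminus\{0\}\to Y_i\setminus\{0\}$. So it suffices to recover the degree $d$ of an irreducible homogeneous polynomial $P$ on $\C^3$ from the topology of $S=V(P)\setminus\{0\}$. Following \cite{BFS}, we show that the torsion subgroup of $H^2(S;\Z)$ has order $d$.

Let $C\subset\PP^2$ be the curve defined by $P$. Then $S$ is the complement of the zero section in the line bundle $\mathcal O(-1)|_C$, whose Gysin sequence contains
$$H^0(C;\Z)\xrightarrow{\ c_1\ }H^2(C;\Z)\longrightarrow H^2(S;\Z)\longrightarrow H^1(C;\Z).$$
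Being irreducible, $C$ is obtained from a connected compact Riemann surface by identifying finitely many points. Hence evaluation on the fundamental class identifies $H^2(C;\Z)$ with $\Z$. A generic line meets $C$ transversally in $d$ points, so the first arrow is multiplication by $-d$. The last group is $\operatorname{Hom}(H_1(C;\Z),\Z)$, which has no torsion. Therefore the torsion subgroup of $H^2(S;\Z)$ is $\Z/d\Z$.
\end{proof}

\begin{remark}
The Lipschitz condition entered the proof of Theorem \ref{surfaces} only through the Arzel\`a--Ascoli theorem. The conclusion therefore holds for every homeomorphism $\varphi\colon(\C^3,V(f),0)\to(\C^3,V(g),0)$ for which there are positive sequences $t_\nu,s_\nu\to0$ such that the maps $z\mapsto\varphi(t_\nu z)/s_\nu$ and their inverses converge uniformly on compact sets. One uses these maps, $f_{t_\nu}$ and $g_{s_\nu}$ in place of $\varphi_t$, $f_t$ and $g_t$.
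\end{remark}

\end{document}
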